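\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\newcommand{\per}{\mathrm{per}}
\newcommand{\imm}{\mathrm{imm}}
\newcommand{\amp}{\mathrm{amp}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\PM}{\mathrm{PerfMatch}}
\newcommand{\Young}{\mathrm{Young}}
\newcommand{\Occ}{\mathrm{Occ}}
\newcommand{\Mix}{\mathrm{Mix}}
\newcommand{\mNETH}{\mathsf{mNETH}}
\newcommand{\coCP}{\mathsf{coC_=P}}
\newcommand{\Row}{\mathcal{R}}
\newcommand{\Col}{\mathcal{C}}
\newcommand{\col}[2]{#1\langle #2\rangle}
\newcommand{\ket}[1]{|#1\rangle}

\title{A complexity dichotomy for sampling\\ with arbitrary exchange symmetry}
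\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Young symmetrizer of a partition $\lambda$ of $n$ defines a state of $n$ particles, which are bosons for $\lambda=(n)$ and fermions for $\lambda=(1,\ldots,1)$. Sampling the positions of the particles behind an interferometer is classically hard in the first case and easy in the second. We classify this task for all shapes. Let $r(\lambda)$ be the largest area of a rectangle of width at least two in the diagram of $\lambda$.
\begin{itemize}
\item Sampling is possible in classical time $2^{O(r(\lambda))}$ up to polynomial factors, and hence in polynomial time if $r(\lambda)=O(\log n)$.
\item If $r(\lambda)=\omega(\log n)$, a nondeterministic exponential-time hypothesis excludes polynomial-time samplers. If $r(\lambda)\geq n^{\Omega(1)}$, such a sampler collapses the polynomial hierarchy, even if it only reports occupation numbers.
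\end{itemize}
For the maximally mixed state of symmetry $\lambda$, whose statistics are given by the immanant $\imm_\lambda$, we obtain a polynomial-time sampler whenever $\lambda$ has boundedly many columns. Finally, we extend Gurvits's algorithm from the permanent to all immanants: For every $\lambda$, the value $\imm_\lambda(A)/\chi_\lambda(\mathrm{id})$ can be estimated up to $\varepsilon\|A\|^n$ with $O(n^3/\varepsilon^2)$ arithmetic operations.
\end{abstract}

\section{Introduction}

Let $n$ identical particles enter an interferometer through $n$ different ports, and let $U\in\mathbb C^{m\times n}$ with $U^\dagger U=I$ collect the amplitudes for moving from a port to an output mode. The particles exit in a given set $K$ of $n$ modes with probability
\begin{align*}
&|\det U[K]|^2 &&\text{if they are fermions,}\\
&|\per\, U[K]|^2 &&\text{if they are bosons.}
\end{align*}
The fermionic distribution can be sampled classically in polynomial time~\cite{Val02,TD02}. The bosonic one can be sampled in time $2^n\cdot\poly(m)$~\cite{CC18}, and Aaronson and Arkhipov~\cite{AA13} proved that an exact polynomial-time sampler would collapse the polynomial hierarchy. This hardness does not extend to additive estimates: Gurvits~\cite{Gur05} approximates $\per(A)$ up to $\varepsilon\|A\|^n$ in randomized polynomial time, where $\|A\|$ is the operator norm.

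\paragraph{Particles of mixed symmetry.}
Bosons and fermions belong to the two one-dimensional representations of $S_n$, and every other partition $\lambda$ of $n$ describes a further type of exchange symmetry. To obtain a state of this type, label the ports with the boxes of the diagram of $\lambda$, symmetrize along the rows, and then antisymmetrize along the columns. We call the result the \emph{Young state} of $\lambda$. It can be realized by fermions that carry one of $w=\lambda_1$ internal colors, on which the interferometer does not act.

Write $h_1,\ldots,h_w$ for the column lengths of $\lambda$. Measuring all particles produces a tuple $K=(K_1,\ldots,K_w)$, where $K_a\subseteq[m]$ is the set of the $h_a$ modes in which a particle of color $a$ is found. Let $\Row$ be the group of permutations of the boxes that preserve every row. For $\sigma\in\Row$, let $\col\sigma a$ list the images of the boxes in column $a$, from top to bottom. Then
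\begin{equation}\label{eq:amp}
\Pr[K]=\frac{|\amp(U,K)|^2}{|\Row|},\qquad
\amp(U,K)=\sum_{\sigma\in\Row}\ \prod_{a=1}^{w}\det U[K_a,\col\sigma a].
\end{equation}
This amplitude is a permanent if $\lambda$ has one row and a determinant if $\lambda$ has one column. We study three distributions.
\begin{itemize}
\item $\Young(\lambda,U)$ is the distribution (\ref{eq:amp}).
\item $\Occ(\lambda,U)$ keeps only the \emph{occupation numbers} $\beta_j(K)=|\{a: j\in K_a\}|$ for $j\in[m]$.
\item $\Mix(\lambda,U)$ first permutes the columns of $U$ uniformly at random and then samples from $\Occ$.
\end{itemize}
The last distribution comes from the maximally mixed state of symmetry $\lambda$. Let $\chi_\lambda$ be the irreducible character indexed by $\lambda$, let $d_\lambda$ be its degree, and let $\imm_\lambda(A)=\sum_\pi\chi_\lambda(\pi)\prod_jA_{j,\pi(j)}$ be the immanant. As we recall in Section~\ref{sec:states}, the generating function of $\Mix(\lambda,U)$ is
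\begin{equation}\label{eq:gf}
\sum_\beta\Pr[\beta]\,t^\beta=\imm_\lambda(U^\dagger\diag(t)U)/d_\lambda .
\end{equation}
These are the statistics of the \emph{immanons} of Tichy and M{\o}lmer~\cite{TM17}.

\paragraph{The complexity of mixed symmetry.}
Exact evaluation of immanants is well understood. Let $b(\lambda)=n-h_1$. Hartmann~\cite{Har85} evaluates $\imm_\lambda$ in time $n^{O(b(\lambda)+1)}$. After hardness results for special shapes~\cite{Bur00,MM13}, Curticapean~\cite{Cur21} showed under standard assumptions that reasonable families with unbounded $b$ have no polynomial-time algorithm, and that they are $\mathsf{\#P}$-hard if $b$ grows polynomially. Less is known about sampling and estimation.
\begin{itemize}
\item Moylett and Turner~\cite{MT18} use the Schur transform to sample from such representations on a quantum computer. Spivak, Niu, Sanders and de~Guise~\cite{SNSG22} express interference rates through immanants and relate them to the known hardness results.
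\item Fermions that start in a product of entangled pairs have hard amplitudes~\cite{Iva17,IG20} and give hard sampling problems~\cite{ODMZ22}. This is the closest precedent for our lower bounds, since Young states with two columns are products of this kind.
\item Jordan~\cite{Jor08} observed that normalized characters, that is, normalized immanants of permutation matrices, have classical additive estimates. Oh, Oszmaniec, Reardon-Smith and Zimbor\'as~\cite{OORZ26} estimate amplitudes between products of paired fermionic states.
\end{itemize}
To our knowledge, it has not been determined which shapes admit classical samplers, or whether Gurvits's algorithm extends to all immanants. The results on evaluation do not answer the first question. As we will see, hard immanants can have easy distributions.

\subsection{Our results}

A \emph{sampler} receives $\lambda$ and an isometry $U$ over $\mathbb Q(\mathrm i)$. It must return every outcome with its correct probability, up to a factor in $[1-\delta,1+\delta]$. Our lower bounds hold for every $\delta<1$, and our algorithms reach any $\delta>0$ with overhead polynomial in $\log(1/\delta)$. We write $\poly$ for a polynomial in the input length.

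The complexity of sampling is governed by
\[
r(\lambda)=\max\{\,i\cdot\lambda_i \mid \lambda_i\geq2\,\},
\]
with $r(\lambda)=0$ for a single column. For lower bounds, a family $\Lambda$ of partitions must supply its members effectively, much as in~\cite{Cur21}. We say that $\Lambda$ \emph{attains growth} $g$ if a polynomial-time algorithm maps $1^n$, for all large $n$, to some $\lambda\in\Lambda$ with $r(\lambda)\geq g(n)$.

\begin{example*}
Hooks with at least two columns have $r(\lambda)=\lambda_1$. Staircases, and rectangles with at least two columns, have $r(\lambda)=\Theta(n)$. The shape with rows $\lambda_i=\lfloor k/i\rfloor$ has $r(\lambda)=k$, although $b(\lambda)=\Theta(k\log k)$.
\end{example*}

Below the polynomial regime we use the hypothesis $\mNETH$ from Section~\ref{sec:match}. It asserts that certifying a nonzero signed count of perfect matchings in a sparse graph takes exponential time.

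\begin{thm}\label{thm:main}
$\Young(\lambda,U)$ can be sampled in time $2^{O(r(\lambda))}\cdot\poly$. Moreover, for any family $\Lambda$:
\begin{itemize}
\item If $r(\lambda)=O(\log|\lambda|)$ on $\Lambda$, then $\Young$ has a polynomial-time sampler on $\Lambda$.
\item If $\Lambda$ attains growth $\omega(\log n)$, there is no such sampler unless $\mNETH$ fails. If $\Lambda$ attains growth $n^\alpha$ for some $\alpha>0$, there is none unless the polynomial hierarchy collapses.
\end{itemize}
\end{thm}

The algorithm also samples $\Occ$ and $\Mix$. For $\Occ$, the lower bounds survive with a quadratic loss.

\begin{thm}\label{thm:occ}
If $\Lambda$ attains growth $n^\alpha$ for some $\alpha>0$, then $\Occ$ has no polynomial-time sampler on $\Lambda$ unless the polynomial hierarchy collapses. If $\Lambda$ attains growth $\omega(\log^2n)$, it has none unless $\mNETH$ fails.
\end{thm}

The mixed state behaves differently. For $\lambda=(2,\ldots,2)$, it is a mixture of Young states that are hard to sample, and its generating function is a $\mathsf{\#P}$-hard immanant. It is nevertheless easy to sample.

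\begin{thm}\label{thm:mix}
$\Mix(\lambda,U)$ can be sampled in time $n^{O(\lambda_1^2)}\cdot\poly$. On the other hand, suppose that members of $\Lambda$ whose last row has length at least $N$ can be found in time polynomial in $N$. Then $\Mix$ has no polynomial-time sampler on $\Lambda$ unless the polynomial hierarchy collapses.
\end{thm}

Thus, rectangles of bounded width are easy and rectangles of polynomial width are hard. We do not obtain a complete classification for $\Mix$, see Section~\ref{sec:concl}. Additive estimation, in contrast, turns out to be easy for every shape.

\begin{thm}\label{thm:est}
Given $\lambda\vdash n$, a matrix $A\in\mathbb C^{n\times n}$ and $0<\varepsilon\leq1$, a randomized algorithm with $O(n^3/\varepsilon^2)$ arithmetic operations finds, with probability at least $2/3$, a number within $\varepsilon\|A\|^n$ of $\imm_\lambda(A)/d_\lambda$. Every probability in $\Occ(\lambda,U)$ and $\Mix(\lambda,U)$ can be estimated up to $\varepsilon$ in randomized time polynomial in the input length and $1/\varepsilon$.
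\end{thm}

\subsection{Proof outline}

\paragraph{Classical samplers (Section~\ref{sec:alg}).}
We compute the marginals of (\ref{eq:amp}) by dynamic programming over the columns of $\lambda$. The table entries record which boxes of each row have been used, and their number is exponential only in $r(\lambda)$. For the mixed state, we switch to a second decomposition into pure states, each of which is a sum of $n^{O(w^2)}$ Slater determinants.

\paragraph{Exploiting the shape (Sections~\ref{sec:rect} and~\ref{sec:rows}).}
All lower bounds construct an outcome that has positive probability iff a weighted count of perfect matchings is nonzero. A long row supplies a permanent directly. A rectangle can store a sparse graph of size proportional to its area, with vertices in its columns and edges in its rows. This construction needs detectors that see colors. Without them, we use many rows of length at least two to obtain a weighted sum over cycle covers, and an edge gadget from~\cite{BC11,Cur21} turns this sum into a count of matchings.

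\paragraph{Estimation (Section~\ref{sec:est}).}
We apply Glynn's formula~\cite{Gly10} within each row and evaluate one determinant per column. Hadamard's inequality for the columns and the AM--GM inequality for the rows together bound the resulting random variable by $\|A\|^n$.

\section{Preliminaries}

\subsection{Basic notions}

Throughout, $\lambda\vdash n$ has $s$ rows and $w$ columns, and $h_a=0$ for $a>w$. The \emph{ports} are the boxes $(i,a)$ with $a\leq\lambda_i$, ordered column by column and from top to bottom within a column. Matrices have their columns indexed by ports and their rows indexed by modes. We write $A[P,Q]$ for the submatrix on rows $P$ and columns $Q$, and we use (\ref{eq:amp}) to define $\amp(A,K)$ for arbitrary matrices $A$. The group of permutations that preserve every column of $\lambda$ is denoted by $\Col$.

\begin{fact}\label{fact:r}
Let $r=r(\lambda)>0$. Then $\max(\lambda_1,h_2)\geq\sqrt r$. Furthermore, either $\lambda_1\geq r/2$, or $\lambda$ contains a rectangle with $k\geq3$ rows and $\ell\geq2$ columns such that $\lfloor k/3\rfloor\lfloor\ell/2\rfloor\geq r/15$.
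\end{fact}
\begin{proof}
Write $r=k\ell$ with $\ell=\lambda_k\geq2$. The first claim follows from $k\leq h_2$ and $\ell\leq\lambda_1$. If $k\leq2$, then $\lambda_1\geq r/2$. Otherwise $\lfloor k/3\rfloor\geq k/5$ and $\lfloor\ell/2\rfloor\geq\ell/3$.
\end{proof}

\subsection{Counting matchings}\label{sec:match}

An \emph{instance of size $N$} is a bipartite graph $H$ of maximum degree $3$, with $N$ vertices on each side, no isolated vertices, and integer edge weights. Let $\PM(H)$ be the sum, over all perfect matchings of $H$, of the product of the edge weights. The problem $\mathrm{NonzeroMatch}$ asks whether $\PM(H)\neq0$.

\begin{thm}\label{thm:known}
If $\mathrm{NonzeroMatch}\in\mathsf{NP}$, then the polynomial hierarchy collapses.
\end{thm}
\begin{proof}
Deciding whether an integer matrix has nonzero permanent is $\coCP$-hard under polynomial-time many-one reductions~\cite{Val79,DHKL20}. To lower a degree, replace a vertex $v$ by a path $v'zv''$ with unit weights, and divide the edges of $v$ between $v'$ and $v''$. This preserves bipartiteness and $\PM$, so $\mathrm{NonzeroMatch}$ is $\coCP$-hard. Toda and Ogiwara~\cite{TO92} proved $\mathsf{PH}\subseteq\mathsf{BP}\cdot\coCP$. The assumption therefore gives $\mathsf{PH}\subseteq\mathsf{BP}\cdot\mathsf{NP}=\mathsf{AM}\subseteq\Pi_2^p$.
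\end{proof}

The hypothesis $\mNETH$ states that, for some $c>0$, no nondeterministic algorithm solves $\mathrm{NonzeroMatch}$ in time $2^{cN}\cdot\poly$. It is a variant for sparse matrices of an assumption on permanents that Dalzell, Harrow, Koh and La~Placa~\cite{DHKL20} introduced for fine-grained sampling lower bounds.

\section{Young states}\label{sec:states}

Let $(e_j)$ and $(f_a)$ be the standard bases of $\mathbb C^m$ and $\mathbb C^w$. We work in $\bigwedge^n(\mathbb C^m\otimes\mathbb C^w)$. Its standard orthonormal basis is indexed by the $n$-subsets of $[m]\times[w]$, whose elements we order first by color and then by mode. A matrix $A$ induces the map $\widehat A=\bigwedge^n(A\otimes I)$. This construction respects products and adjoints. Permutations of the ports act unitarily through their permutation matrices.

For a coloring $c$ of the ports with colors from $[w]$, let $\ket c=\bigwedge_j(e_j\otimes f_{c(j)})$. These vectors are orthonormal, and
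\begin{equation}\label{eq:act}
\pi\ket c=\sgn(\pi)\ket{c\circ\pi^{-1}}.
\end{equation}
Let $c_0$ give color $a$ to all boxes in column $a$. The unnormalized Young state is
\[
\Psi=\sum_{\sigma\in\Row}\sigma\ket{c_0}.
\]
Since $\Row\cap\Col$ is trivial, the summands are orthonormal and $\|\Psi\|^2=|\Row|$. The coefficient of $\widehat A\Psi$ at the set $\bigcup_aK_a\times\{a\}$ is $\amp(A,K)$. Hence (\ref{eq:amp}) is the distribution obtained by measuring $\widehat U\Psi$ in the standard basis.

Let $\mathcal S$ be the span of the vectors $\pi\Psi$ with $\pi\in S_n$. The following lemma is classical in substance.

\begin{lem}\label{lem:avg}
The module $\mathcal S$ is irreducible with character $\chi_\lambda$. For every nonzero $\Phi\in\mathcal S$ and every $A\in\mathbb C^{n\times n}$,
\[
\frac1{n!}\sum_{\pi\in S_n}\frac{\langle\pi\Phi,\widehat A\,\pi\Phi\rangle}{\|\Phi\|^2}=\frac{\imm_\lambda(A)}{d_\lambda}.
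\]
\end{lem}
\begin{proof}
The Young symmetrizer $y=\sum_{\sigma\in\Row}\sum_{\kappa\in\Col}\sgn(\kappa)\sigma\kappa$ generates an irreducible left ideal of $\mathbb C[S_n]$ with character $\chi_\lambda$~\cite[Theorem~4.3]{FH91}. By (\ref{eq:act}), we have $y\ket{c_0}=|\Col|\cdot\Psi\neq0$. Thus $\mathcal S$ is a nonzero image of this ideal, and so it is isomorphic to it.

Expand $\widehat A\ket c$ by multilinearity. The terms that send two ports to the same port are orthogonal to all vectors $\ket{c'}$. The remaining terms sum to $\sum_{\rho\in S_n}\big(\prod_jA_{\rho(j),j}\big)\rho\ket c$. By Schur's lemma, the average of $\pi^{-1}\rho\pi$ over $\pi$ acts on $\mathcal S$ as the scalar $\chi_\lambda(\rho)/d_\lambda$. The formula follows because $\chi_\lambda(\rho)=\chi_\lambda(\rho^{-1})$.
\end{proof}

\begin{cor}\label{cor:mix}
Let $\Phi\in\mathcal S$ be nonzero. Choose $\pi$ uniformly, measure $\widehat U\pi\Phi$, and report the occupation numbers. The result is distributed as $\Mix(\lambda,U)$, and (\ref{eq:gf}) holds.
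\end{cor}
\begin{proof}
For fixed $\pi$, the occupation numbers have generating function $\langle\pi\Phi,\widehat A\pi\Phi\rangle/\|\Phi\|^2$ with $A=U^\dagger\diag(t)U$. By Lemma~\ref{lem:avg}, its average is the right-hand side of (\ref{eq:gf}), whatever $\Phi$ is. The choice $\Phi=\Psi$ is the definition of $\Mix$.
\end{proof}

\section{Classical samplers}\label{sec:alg}

\subsection{From marginals to samples}

A random subset $J$ of a finite set can be generated one element at a time, given the marginals $\Pr[I\subseteq J,\ J\cap O=\emptyset]$ for disjoint sets $I,O$. We will compute these marginals exactly as rational numbers. Rounding each conditional probability to a number of bits polynomial in its length and in $\log(1/\delta)$ then yields relative error $\delta$.

We use the following consequence of the Cauchy--Binet formula. Let $V,V'$ be matrices of equal format with $h$ columns. Let $D(z)$ be diagonal, with entries $z$ on $I$, $0$ on $O$, and $1$ elsewhere. Then
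\begin{equation}\label{eq:cb}
\sum_{\substack{|J|=h\\ I\subseteq J,\ J\cap O=\emptyset}}\overline{\det V[J]}\,\det V'[J]=[z^{|I|}]\,\det\big(V^\dagger D(z)V'\big).
\end{equation}
The right-hand side can be computed in polynomial time by interpolation.

\subsection{Shapes without large rectangles}

\begin{lem}\label{lem:dp}
$\Young(\lambda,U)$ can be sampled in time $2^{O(r(\lambda))}\cdot\poly$.
\end{lem}
\begin{proof}
A marginal prescribes sets $I_a\subseteq K_a$ and $O_a\subseteq[m]\setminus K_a$ for every color $a$. Expanding the square in (\ref{eq:amp}) shows that it equals
\[
\frac1{|\Row|}\sum_{\tau,\sigma\in\Row}\ \prod_{a=1}^wG_a(\col\tau a,\col\sigma a).
\]
Here $G_a(P,Q)$ is the quantity (\ref{eq:cb}) for $I_a,O_a$ and the submatrices of $U$ on the columns $P$ and $Q$.

We evaluate this sum one column of $\lambda$ at a time. After $a$ columns, the \emph{state} of $\sigma$ records, for every row, the set of ports that $\sigma$ has placed into the first $a$ columns. The possible continuations depend only on the state, and the $a$-th factor depends only on the $a$-th transitions of $\sigma$ and $\tau$. Dynamic programming over pairs of states thus takes polynomial time per pair of transitions.

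A transition into column $a$ is specified by choosing, in each row with $\lambda_i\geq a$, a set of $a$ ports and the newest port among them. Rows of length $1$ offer no choice. Let $h$ be the number of rows with $\lambda_i\geq\max(a,2)$, and let $r=r(\lambda)$. Then $ah\leq r$, and $\lambda_i\leq r/i$ for all $i\leq h$. The number of transitions is therefore
\[
\prod_{i=1}^h a\binom{\lambda_i}{a}
\leq\prod_{i=1}^h\Big(\frac{2e\,r}{a\,i}\Big)^{a}
=(2e)^{ah}\Big(\frac{(r/a)^h}{h!}\Big)^{a}
\leq(2e)^r\,e^{r}.
\]
All numbers in the computation have polynomial length, which proves the lemma.
\end{proof}

\subsection{Shapes with few columns}

Corollary~\ref{cor:mix} lets us replace $\Psi$ by any nonzero vector of $\mathcal S$. We choose
\[
\Phi=\sum_{\kappa\in\Col}\sgn(\kappa)\,\kappa\Psi ,
\]
which is nonzero because its coefficient at $\ket{c_0}$ is $|\Col|$. For a $w\times w$ matrix $g$, define the Slater determinant
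\[
S(g)=\bigwedge_j\Big(e_j\otimes\sum_{a'=1}^w g_{c_0(j),a'}\,f_{a'}\Big).
\]

\begin{lem}\label{lem:slater}
In time $n^{O(w^2)}$, we can compute rational numbers $\theta_g$ for $g\in\{0,\ldots,n\}^{w\times w}$ such that $\Phi=\sum_g\theta_gS(g)$.
\end{lem}
\begin{proof}
For a coloring $c$, let $M(c)_{a,a'}$ count the ports in column $a$ that have color $a'$. Viewing the entries of $g$ as indeterminates, we have $S(g)=\sum_cg^{M(c)}\ket c$. By (\ref{eq:act}),
\[
\Phi=\sum_{\sigma\in\Row}\sgn(\sigma)\sum_{\kappa\in\Col}\ket{c_0\circ\sigma^{-1}\circ\kappa^{-1}}.
\]
Fix a coloring $c$ with $M(c)=M$. As $\kappa$ ranges over $\Col$, the coloring $c\circ\kappa^{-1}$ ranges over all colorings with matrix $M$, and it hits each of them $M!=\prod_{a,a'}M_{a,a'}!$ times. Furthermore, summing over the rows separately gives
\[
\sum_{\sigma\in\Row}\sgn(\sigma)\,g^{M(c_0\circ\sigma^{-1})}=\prod_{i=1}^s\det g\big[[\lambda_i],[\lambda_i]\big]=:\Delta(g).
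\]
Together, these observations yield
\[
\Phi=\sum_MM!\cdot\big([g^M]\Delta(g)\big)\cdot\big([g^M]S(g)\big).
\]
Both $\Delta$ and $S$ have degree at most $n$ in each indeterminate. By interpolation, each coefficient is a rational linear combination of the values on the grid $\{0,\ldots,n\}^{w\times w}$. This allows us to compute the coefficients of $\Delta$, and then the numbers $\theta_g$.
\end{proof}

\begin{cor}\label{cor:width}
$\Mix(\lambda,U)$ can be sampled in time $n^{O(w^2)}\cdot\poly$.
\end{cor}
\begin{proof}
Choose $\pi$ at random. Each vector $\widehat U\pi S(g)$ is the wedge product of the columns of an explicit $mw\times n$ matrix $V_g$. Measuring $\widehat U\pi\Phi$ thus returns a set $J$ with probability proportional to $|\sum_g\theta_g\det V_g[J]|^2$. Every marginal, and also the normalizing constant, is a linear combination of $(n+1)^{2w^2}$ terms of the form (\ref{eq:cb}). We can therefore sample $J$, and Corollary~\ref{cor:mix} applies.
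\end{proof}

Simulating short superpositions of free-fermion states is a known technique, see for instance~\cite{DK24}. What is specific to our setting is that the mixed state decomposes into such superpositions.

\section{Exploiting a long row or a large rectangle}\label{sec:rect}

Our reductions first produce rational matrices $A$ that need not be isometries. We call an outcome \emph{possible for $A$} in the following cases.
\begin{itemize}
\item For $\Young$, the tuple $K$ is possible if $\amp(A,K)\neq0$.
\item For $\Occ$, the vector $\beta$ is possible if $\beta=\beta(K)$ for some possible $K$.
\item For $\Mix$, the vector $\beta$ is possible if it is possible for $\Occ$ after some permutation of the columns of $A$.
\end{itemize}
A matrix $A$ together with an outcome \emph{encodes} an instance $H$ if the outcome is possible for $A$ exactly when $\PM(H)\neq0$. All constructions below take polynomial time.

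\subsection{Long rows}

\begin{lem}\label{lem:row}
Suppose that $A_0$ sends the ports of row $i$ to $\lambda_i$ modes by an identity block, and that all other entries for these ports and modes are zero. Let $A_Y$ be obtained by replacing this block with a matrix $Y$. If $K$ occupies each of these modes exactly once, then $\amp(A_Y,K)=\per(Y)\cdot\amp(A_0,K)$.
\end{lem}
\begin{proof}
The amplitude is linear in each column of the matrix, and it is invariant under permuting the ports of row $i$. Expand the columns for these ports into unit vectors. If two ports select the same mode, then another mode of the block receives a zero row. This mode is occupied by $K$, so the term vanishes. Every other term corresponds to a permutation $\rho$ and contributes $\prod_aY_{\rho(a),a}\cdot\amp(A_0,K)$.
\end{proof}

\begin{cor}\label{cor:row}
Let $H$ be an instance of size $N$. If $\lambda_1\geq N$, then $H$ can be encoded for $\Young$ and for $\Occ$. If $\lambda_s\geq N$, then $H$ can be encoded for $\Mix$.
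\end{cor}
\begin{proof}
Let $Y$ be the weighted biadjacency matrix of $H$, padded with an identity block to the length of the relevant row. Then $\per(Y)=\PM(H)$.

For the first row, take $A_0=I$ and $\beta=(1,\ldots,1)$. Lemma~\ref{lem:row} applies to every $K$ with these occupation numbers. If $K$ consists of the columns of $\lambda$, then $\amp(A_0,K)=1$. This gives both encodings.

For the last row, let $A_0$ send all ports of row $i<s$ to mode $i$ with amplitude $1$, and let it send port $(s,a)$ to mode $s+a-1$. Take $\beta=(\lambda_1,\ldots,\lambda_{s-1},1,\ldots,1)$. Let $L$ be $\widehat{A_Y}$ followed by the projection onto the basis vectors with occupation numbers $\beta$. Then $\beta$ is possible for $\Mix$ iff $L$ is nonzero on $\mathcal S$.

Let $\Row'\leq\Row$ be the subgroup that fixes the last row pointwise. We have $L\sigma=L$ for all $\sigma\in\Row'$, so it suffices to test $L$ on the $\Row'$-invariant vectors of $\mathcal S$. By Young's rule~\cite[Corollary~4.39]{FH91}, their dimension is the number of semistandard tableaux of shape $\lambda$ and content $\beta$. This number is $1$, so the invariant vectors are the multiples of $\Psi$.

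By Lemma~\ref{lem:row}, the coefficients of $L\Psi$ are $\per(Y)\cdot\amp(A_0,K)$. If $K_a$ is the set of modes to which $A_0$ sends column $a$, then $\amp(A_0,K)=\prod_{i<s}\lambda_i!\neq0$. Hence $L\Psi\neq0$ iff $\per(Y)\neq0$.
\end{proof}

\subsection{Large rectangles}

\begin{lem}\label{lem:rect}
Suppose that $\lambda$ contains a rectangle with $k$ rows and $\ell$ columns. Then every instance $H$ of size $N\leq\lfloor k/3\rfloor\lfloor\ell/2\rfloor$ can be encoded for $\Young$.
\end{lem}
\begin{proof}
We first \textbf{place $H$ in the rectangle}. Assign the left vertices to the first $\lfloor\ell/2\rfloor$ columns and the right vertices to the next $\lfloor\ell/2\rfloor$ columns, with at most $\lfloor k/3\rfloor$ vertices per column. The edges of $H$ then form a bipartite multigraph on the columns, of maximum degree at most $k$. By K\H{o}nig's edge-coloring theorem, we can assign the edges to the $k$ rows so that edges in the same row share no column. Every incident pair $(v,e)$ now has its own box, in the column of $v$ and the row of $e$.

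Next we \textbf{define the matrix}. There is one mode for each box, and $K_a$ consists of the modes of column $a$. Consider a vertex $v$ with incident edges $e^{(1)},\ldots,e^{(d)}$. Let $z_1,\ldots,z_d$ be the unit vectors of the modes of its boxes, and let $z_{d+1}=z_1$. Set
\[
p_{v,e^{(j)}}=z_j-z_{j+1},\qquad q_{v,e^{(j)}}=\gamma_jz_1.
\]
Form a $d\times d$ determinant by choosing either $p$ or $q$ for each of the $d$ edges. It vanishes if no $q$ is chosen, since the vectors $p$ sum to zero. It also vanishes if at least two are chosen. If $q$ is chosen only for $e^{(j)}$, its value is $\pm\gamma_j$. We pick $\gamma_j$ so that this value is $\wt(e^{(j)})$ if $v$ is a left vertex, and $1$ if $v$ is a right vertex.

For an edge $e=uv$, the columns of $A$ at the ports $(u,e)$ and $(v,e)$ are
\[
p_{u,e}+q_{v,e}\qquad\text{and}\qquad q_{u,e}+p_{v,e},
\]
respectively. Every unused port is sent to the mode of its own box.

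Finally, we \textbf{evaluate the amplitude}. If $\sigma$ places a port in a column $a$ such that the vector of this port vanishes on $K_a$, then the term of $\sigma$ is zero. Hence a contributing $\sigma$ fixes all unused ports, and it either fixes or swaps the two ports of each edge. Let $F\subseteq E(H)$ be the set of swapped edges. Each matrix $A[K_a,\col\sigma a]$ then splits into principal blocks, namely one for each vertex in column $a$ and an entry $1$ for each unused box. The block of $v$ uses $q_{v,e}$ for $e\in F$ and $p_{v,e}$ for $e\notin F$. The term of $\sigma$ is therefore the weight of $F$ if $F$ is a perfect matching, and zero otherwise. We conclude that $\amp(A,K)=\PM(H)$.
\end{proof}

\section{Exploiting many rows}\label{sec:rows}

To prove hardness for $\Occ$ without a long row, we use occupation numbers that determine the colors.

\subsection{Amplitudes as sums over cycle covers}

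Let $G$ be an arc-weighted digraph on the rows $[s]$ of $\lambda$, and let $B_{j,i}$ be the weight of the arc from $i$ to $j$. For a cycle $Z$ in $G$, write $\mu(Z)=\min_{i\in Z}\lambda_i$. Define
\[
\Gamma(G)=\sum_{\text{cycle covers }C\text{ of }G}\wt(C)\prod_{\text{cycles }Z\text{ of }C}(-\mu(Z)).
\]
If all rows have the same length, this is a fermionant~\cite{MM13} up to sign.

\begin{lem}\label{lem:cc}
Let $A\in\mathbb Q^{s\times n}$ have the column $Be_i$ at port $(i,1)$ and the column $e_i$ at all other ports of row $i$. Then the occupation numbers $(\lambda_1,\ldots,\lambda_s)$ are possible for $\Occ$ iff $\Gamma(G)\neq0$.
\end{lem}
\begin{proof}
Any $K$ with these occupation numbers satisfies
\[
\sum_a\sum_{i\in K_a}i=\sum_ii\lambda_i=\sum_a\sum_{i\leq h_a}i.
\]
As $|K_a|=h_a$, this forces $K_a=[h_a]$ for all $a$.

For this $K$, the term of $\sigma$ depends only on the columns $c(i)\leq\lambda_i$ in which $\sigma$ places the ports $(i,1)$. Each function $c$ arises from $\prod_i(\lambda_i-1)!$ permutations. The determinant for column $a$ is the principal minor of $B$ on $c^{-1}(a)$, because its other columns are unit vectors. When we expand these minors, a permutation $\pi\in S_s$ occurs once for every $c$ that is constant on the cycles of $\pi$. There are $\prod_Z\mu(Z)$ such functions. Since $\sgn(\pi)=(-1)^s\prod_Z(-1)$, we obtain
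\[
\amp(A,K)=(-1)^s\prod_{i=1}^s(\lambda_i-1)!\cdot\Gamma(G).\qedhere
\]
\end{proof}

\subsection{The edge gadget}

The following gadget and its cancellation argument are those of Curticapean~\cite{Cur21}, who builds on joint work with Bl\"aser~\cite{BC11}. We check that they also work for our cycle weights, which depend on the vertices of a cycle.

\begin{lem}\label{lem:gadget}
If $h_2\geq8N$, then every instance $H$ of size $N$ can be encoded for $\Occ$.
\end{lem}
\begin{proof}
We construct a digraph $G$ on $[s]$. The vertices of $H$ occupy the first $2N$ rows. Each of the at most $3N$ edges $e=uv$ receives two further rows $x,y$ among the first $8N$. We name them so that their lengths $\xi_e=\lambda_x$ and $\eta_e=\lambda_y$ satisfy $\xi_e\geq\eta_e$. Note that $\lambda_u,\lambda_v\geq\xi_e$ and $\eta_e\geq2$. The gadget of $e$ has the following arcs:
\begin{enumerate}
\item Arcs in both directions between each of $u,v$ and each of $x,y$. The two arcs leaving $u$ have weight $\gamma_e=\wt(e)/(2\xi_e-2)$, and the others have weight $1$.
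\item An arc $x\to y$ of weight $1$ and an arc $y\to x$ of weight $-1$.
\end{enumerate}
Every remaining row receives a loop of weight $1$. These loops contribute a fixed nonzero factor $\nu$ to $\Gamma(G)$.

Suppose that a cycle cover uses exactly one arc between $x$ and $y$ in some gadget, and consider the first such gadget. The cover contains $p\to x\to y\to q$ or $p\to y\to x\to q$ for some $p,q\in\{u,v\}$. Exchanging these two alternatives preserves the vertex set of every cycle and negates the weight. All such covers thus cancel in pairs. In the remaining covers, each gadget is in one of two situations.
\begin{itemize}
\item Both arcs between $x$ and $y$ are used. This $2$-cycle contributes $(-1)(-\eta_e)=\eta_e$.
\item Neither arc is used. Then $u,v,x,y$ are covered within the gadget, either by two $2$-cycles (in two ways) or by a $4$-cycle (in two ways). Each option uses exactly one arc leaving $u$. Together they contribute $\gamma_e(2\xi_e\eta_e-2\eta_e)=\eta_e\cdot\wt(e)$.
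\end{itemize}
The vertices of $H$ can only be covered by gadgets in the second situation, so these gadgets form a perfect matching of $H$. It follows that $\Gamma(G)=\nu\cdot\prod_e\eta_e\cdot\PM(H)$, and Lemma~\ref{lem:cc} gives the encoding.
\end{proof}

\section{Estimating immanants}\label{sec:est}

Let $A\in\mathbb C^{n\times n}$ have both its rows and its columns indexed by ports. For signs $x\in\{-1,1\}^n$, define one vector for each row $i$ of $\lambda$:
\[
y_i=\sum_{a\leq\lambda_i}x_{(i,a)}\,Ae_{(i,a)}.
\]
Let $Y$ be the matrix with columns $y_1,\ldots,y_s$. For $\tau\in\Row$, set
\[
Z(A,\tau,x)=\prod_jx_j\cdot\prod_{a=1}^w\det Y\big[\col\tau a,[h_a]\big].
\]
For a single row, this is the estimator of Glynn and Gurvits~\cite{Gly10,Gur05}. For a single column, it is $\det A$.

\begin{lem}\label{lem:Z}
For uniformly random $\tau$ and $x$, we have $\mathbb E\,Z(A,\tau,x)=\langle\Psi,\widehat A\Psi\rangle/\|\Psi\|^2$. Moreover, $|Z(A,\tau,x)|\leq\|A\|^n$ holds for all $\tau$ and $x$.
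\end{lem}
\begin{proof}
Expand the determinants by multilinearity. A term selects, for every box $(i,a)$, one port of row $i$. It survives the expectation over $x$ iff every port is selected an odd number of times. There are $n$ selections and $n$ ports, so this happens iff the selection is a permutation $\sigma\in\Row$. Hence
\[
\mathbb E_x\,Z(A,\tau,x)=\sum_{\sigma\in\Row}\prod_a\det A[\col\tau a,\col\sigma a]=\big\langle\tau\ket{c_0},\widehat A\Psi\big\rangle.
\]
Averaging over $\tau$ proves the first claim.

For the second claim, let $y_{i,a}$ be the restriction of $y_i$ to the coordinates in $\col\tau a$. Hadamard's inequality gives
\[
|Z|\leq\prod_{a=1}^w\prod_{i\leq h_a}\|y_{i,a}\|=\prod_{i=1}^s\prod_{a\leq\lambda_i}\|y_{i,a}\|.
\]
The sets $\col\tau a$ are disjoint, and $y_i$ is the image under $A$ of a vector of norm $\sqrt{\lambda_i}$. Therefore
\[
\sum_{a\leq\lambda_i}\|y_{i,a}\|^2\leq\|y_i\|^2\leq\lambda_i\|A\|^2.
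\]
By the AM--GM inequality, the factor for row $i$ is at most $\|A\|^{\lambda_i}$. Multiplying over all rows finishes the proof.
\end{proof}

\section{Completing the proofs}

It remains to turn encodings into nondeterministic algorithms. Using a sampler to certify that a probability is nonzero is a standard argument, see~\cite{DHKL20}.

\begin{lem}\label{lem:wrap}
Suppose that $H$ has been encoded for one of the three distributions, using a partition $\lambda\in\Lambda$. If this distribution has a polynomial-time sampler on $\Lambda$, then $\PM(H)\neq0$ can be decided nondeterministically in time polynomial in $|\lambda|$ and the length of $H$.
\end{lem}
\begin{proof}
Let $A$ be the matrix of the encoding. Choose a rational $c>0$ such that $I-c^2A^TA$ is positive definite, and factor this matrix as $LDL^T$ over $\mathbb Q$ with $D$ diagonal. A positive rational $p/q=pq/q^2$ is a sum of $O(1+\log pq)$ rational squares, as the binary expansion of $pq$ shows. In polynomial time, we thus find a rational matrix $A'$ with $A'^TA'=I-c^2A^TA$.

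Stacking $cA$ on top of $A'$ yields an isometry $U$. For every $K$ that uses only the modes of $A$, we have $\amp(U,K)=c^n\amp(A,K)$, and this remains true after permuting the columns. The encoded outcome therefore has positive probability iff $\PM(H)\neq0$. We guess the random bits of the sampler and accept iff it returns this outcome.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds follow from Lemma~\ref{lem:dp}. For the lower bounds, assume that $\Young$ has a polynomial-time sampler on $\Lambda$, and let $H$ be an instance of size $N$. Run the algorithm that generates members of $\Lambda$ on $1^n$ for growing $n$, until it returns some $\lambda$ with $r(\lambda)\geq15N$. By Fact~\ref{fact:r}, either Corollary~\ref{cor:row} or Lemma~\ref{lem:rect} encodes $H$, and Lemma~\ref{lem:wrap} applies.

Under growth $n^\alpha$, the search stops at $n=N^{O(1)}$. Then $\mathrm{NonzeroMatch}\in\mathsf{NP}$, and the polynomial hierarchy collapses by Theorem~\ref{thm:known}. Under growth $\omega(\log n)$, the search stops at $n=2^{o(N)}$. The total time is then $2^{o(N)}\cdot\poly$, which refutes $\mNETH$.
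\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:occ}]
We argue in the same way, but search for $\lambda$ with $r(\lambda)\geq64N^2$. By Fact~\ref{fact:r}, we have $\lambda_1\geq8N$ or $h_2\geq8N$, so Corollary~\ref{cor:row} or Lemma~\ref{lem:gadget} encodes $H$ for $\Occ$. The search stops at $n=N^{O(1)}$ under growth $n^\alpha$, and at $n=2^{o(N)}$ under growth $\omega(\log^2n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
The algorithm is Corollary~\ref{cor:width}. The lower bound combines the last part of Corollary~\ref{cor:row} with Lemma~\ref{lem:wrap} and Theorem~\ref{thm:known}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:est}]
Choose $\pi\in S_n$, $\tau\in\Row$ and $x$ uniformly. By Lemmas~\ref{lem:avg} and~\ref{lem:Z}, the variable $Z(\pi^{-1}A\pi,\tau,x)$ has mean $\imm_\lambda(A)/d_\lambda$ and absolute value at most $\|A\|^n$. One evaluation takes $O(n^2+\sum_ah_a^3)=O(n^3)$ operations. By Chebyshev's inequality, the average of $\lceil3/\varepsilon^2\rceil$ independent evaluations has the required accuracy.

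To estimate the probability of $\beta$, also choose $t_1,\ldots,t_m$ independently and uniformly among the $(n+1)$-th roots of unity, and let $A=U^\dagger\diag(t)U$. Then $\|A\|\leq1$. The generating function of $\Occ(\lambda,U)$ is $\langle\Psi,\widehat A\Psi\rangle/\|\Psi\|^2$, and it has degree at most $n$ in each $t_j$. Hence $t^{-\beta}Z(A,\tau,x)$ has mean $\Pr[\beta]$ and absolute value at most $1$. For $\Mix$, we additionally conjugate $A$ by a random permutation. Polynomially many bits of precision suffice in both cases.
\end{proof}

\section{Conclusion and future work}\label{sec:concl}

The largest rectangle in $\lambda$ determines the cost of sampling from a Young state, and no shape makes additive estimation of its immanant hard. Three related questions remain open.

\paragraph{Mixed states.}
Theorem~\ref{thm:mix} does not cover wide shapes with a short last row. In particular, we do not know whether $\Mix$ is hard for staircases.

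\paragraph{Occupation numbers.}
For $\Occ$, our bounds leave a gap when $r(\lambda)$ lies between $\log n$ and $\log^2n$. To close it, one would need an analogue of Lemma~\ref{lem:rect} for detectors that do not see colors, or a faster sampler.

\paragraph{Total variation distance.}
Our lower bounds concern multiplicative error. Hardness of sampling within small total variation distance is a separate question, which we do not address.

\end{document}
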